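\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lema]{Remark}
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}

\title[Singular closed solutions of Abel equations]{Singular closed solutions and sharp bounds
for Abel equations with linear and constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for the stability of the singular closed solutions of
$x'=A(t)x^3+B(t)x^2+C(t)x$ when $B$ changes sign twice in a period. It contains
the criteria of Bravo, Fern\'andez and Ojeda and of Yu, Huang and Liu, and it
yields global bounds. If $A'B-AB'+ABC-kB^3$ is not identically zero and keeps its sign for some
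constant $k\le 1/4$, then there are at most three positive closed solutions. When $C$ has mean zero
there are at most two, and any real $k$ is allowed. As a consequence, a complete
Abel equation whose Liouville invariant has no zeros, and whose leading coefficient
changes sign at most twice, has at most four closed solutions. These bounds and the constant
$1/4$ are sharp. We also show that, when $A$ and $B$ have four zeros, the number of limit cycles
is unbounded, even if neither the Liouville invariant nor $A'B-AB'$ vanishes.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Abel equation
\begin{equation}\label{eq:full}
x'=A(t)x^3+B(t)x^2+C(t)x+D(t),
\end{equation}
and mostly its particular case
\begin{equation}\label{eq:Abel}
x'=A(t)x^3+B(t)x^2+C(t)x.
\end{equation}
The coefficients are piecewise $\mathcal C^1$ on $[0,T]$ and are extended
$T$-periodically, so jumps are allowed. Write $u(t,x)$ for the solution that takes the value
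$x$ at $t=0$. It is \emph{closed} if $u(T,x)=x$, and its \emph{multiplicity} is the order of $x$
as a zero of the analytic function $u(T,x)-x$. A closed solution is \emph{singular} if its
multiplicity exceeds one, and is a \emph{limit cycle} if it is isolated.

Bounding the number of closed solutions is known as the Smale--Pugh problem~\cite{S}. No
bound exists without further hypotheses~\cite{LN}. There are at most three when $A$
has no zeros~\cite{Pliss}. Gasull and Llibre~\cite{GL} proved that \eqref{eq:Abel} has at most
three closed solutions, counted with multiplicity, if $B\not\equiv0$ does not change sign.
Criteria in which some linear combinations of the coefficients keep their sign can be found in
\cite{AGG,HL}.

Beyond these cases, progress has come from determining the stability of the singular closed
solutions, an approach introduced in \cite{BFG2}. For $C\equiv0$, Bravo,
Fern\'andez and Ojeda \cite[Theorem~1.1]{BFO} consider a positive singular closed
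solution $\tilde u=u(\cdot,\tilde x)$ and the following conditions.
\begin{itemize}
\item[$(C_1)$] $A$ vanishes at $0$ and has one simple zero $t_A$ in $(0,T)$, and $B$ has two simple
zeros, with $0<t_{B_1}<t_A<t_{B_2}\le T$.
\item[$(C_2)$] $2A\tilde u+B$ has at most one zero, which is simple, in each of $[0,t_A]$ and $[t_A,T]$.
\item[$(C_3)$] $v:=B(2A\tilde u+B)^2+4(A'B-AB')-B^3$ has the sign of $A'(0)B(0)$ on $[0,T]$.
\end{itemize}
They prove that $u_{xx}(T,\tilde x)$ then has the sign of $A'(0)B(0)$.

Later, Yu, Huang and Liu
\cite[Theorem~3.1]{YHL} reached a conclusion of the same kind for periodic coefficients without
common zeros such that $A$ has two zeros and $B/A$ is strictly monotonic, in the same sense,
between its poles. They deduced that there are at most two nonzero limit cycles for trigonometric
coefficients of degree one, which solves Problem~6 of \cite{G}. Huang, Tian and Zhao
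\cite{HTZ} extended this bound to coefficients in a three-dimensional Chebyshev space, such as the
quadratic polynomials. In all these results $C\equiv D\equiv0$.

We shall use the notation
\begin{equation}\label{eq:WP}
W=A'B-AB'+ABC,\qquad P_k=W-kB^3\quad(k\in\R),
\end{equation}
and the following hypotheses, in which $\sigma\in\{1,-1\}$ is fixed.
\begin{itemize}
\item[$(H_1)$] There are $t_0<t_1<t_2=t_0+T$ such that, except at finitely many points, $B>0$ in
$I_+=(t_0,t_1)$ and $B<0$ in $I_-=(t_1,t_2)$.
\item[$(H_2)$] At each point of $I_+\cup I_-$, the quotient $r=A/B$ has finite one-sided limits,
and $\sigma\,(r(t^+)-r(t^-))\ge0$.
\end{itemize}
Hypothesis $(H_2)$ is void if $A,B$ are continuous and $B$ has no zeros in $I_+\cup I_-$.
A \emph{break point} is a zero of $B$ or a point where some coefficient is not $\mathcal C^1$.
Conditions involving derivatives are imposed only outside the break points.

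\begin{theo}\label{theo:local}
Assume $(H_1)$ and $(H_2)$, and let $\tilde u=u(\cdot,\tilde x)$ be a positive singular closed solution of
\eqref{eq:Abel}. Suppose that
\begin{itemize}
\item[$(H_3)$] for some $\Psi\in\mathcal C^1(\R)$, the function
$\sigma\big(W-B^3\,\Psi(A\tilde u/B)\big)$ is non-negative and not identically zero.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(a)] If $\int_0^TC=0$, then $\sgn u_{xx}(T,\tilde x)=\sigma$.
\item[(b)] If $u_{xx}(T,\tilde x)=0$ and
\begin{equation}\label{eq:Psi}
3\Psi(z)-\big(z+\tfrac12\big)\Psi'(z)\le\tfrac34\quad\text{for all }z\in\R,
\end{equation}
then $\sgn u_{xxx}(T,\tilde x)=\sigma$.
\end{itemize}
\end{theo}

\begin{rema}\label{rem:old}
Let $C\equiv0$ and $\sigma=\sgn(A'(0)B(0))$. Condition $(C_1)$ implies $(H_1)$. It also implies $(H_2)$:
if $t_{B_2}<T$, then $r(0^+)=0$ and $\sigma r(T^-)\le0$. Moreover,
$v=4\big(W+B^3z(z+1)\big)$ with $z=A\tilde u/B$, so $(C_3)$ implies $(H_3)$ with $\Psi(z)=-z(z+1)$.
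Thus the theorem of \cite{BFO} is a particular case of (a), and $(C_2)$ is not needed. The criterion of
\cite{YHL} corresponds to $\Psi=0$. Both choices of $\Psi$ satisfy \eqref{eq:Psi}.
\end{rema}

When $\Psi$ is constant, $(H_3)$ does not involve the unknown solution. In that case we obtain
global bounds.

\begin{theo}\label{theo:global}
Assume $(H_1)$ and $(H_2)$, and suppose that $\sigma P_k\ge0$ and $P_k\not\equiv0$ for some $k\in\R$.
Count the closed solutions of \eqref{eq:Abel} with their multiplicities.
\begin{itemize}
\item[(a)] If $\int_0^TC=0$, there are at most two positive ones.
\item[(b)] If $k\le1/4$, there are at most three positive ones.
\item[(c)] If $0\le k\le1/4$, there are at most four in all, $x=0$ included. In particular, at most
three are nonzero, and at most two are nonzero if $\int_0^TC=0$.
\end{itemize}
\end{theo}

The change $x\to-x$ gives (a) and (b) for negative solutions. The case $k=0$, $C\equiv0$ is
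essentially the setting of \cite{YHL,HTZ}. For $C\equiv0$, the identity $P_k\equiv0$ is Chiellini's
integrability condition \cite{Ch}, and $4P_{1/4}$ is the function $P$ that is used in \cite{BFO}
to verify $(C_2)$. The value $k=2/9$ is also special, because
\begin{equation}\label{eq:L}
L=A'B-AB'+ABC-\tfrac29B^3-3A^2D
\end{equation}
is, up to a constant factor, Liouville's relative invariant of \eqref{eq:full}, see \cite{Li}.
This leads to a counterpart of the theorem of Pliss for a leading coefficient that changes sign.

\begin{theo}\label{theo:complete}
Let $A,B,C,D$ be $T$-periodic and of class $\mathcal C^1$. If $L$ has no zeros and $A$ changes sign at
most twice in a period, then \eqref{eq:full} has at most four closed solutions, counted with
multiplicity.
\end{theo}

Our next result shows that neither the bounds nor the inequalities can be improved.

\begin{theo}\label{theo:sharp}
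\leavevmode
\begin{itemize}
\item[(a)] The bounds in Theorems~\ref{theo:global} and~\ref{theo:complete} are attained, for each
value of $k$ allowed there.
\item[(b)] For each $k>1/4$, there is an equation \eqref{eq:Abel} satisfying $(H_1)$, $(H_2)$, $P_k\ge0$
and $P_k\not\equiv0$ that has a positive closed solution of multiplicity at least four.
\item[(c)] For all $k\in\R$, $\varepsilon>0$ and $N\in\mathbb N$, there is a smooth $2\pi$-periodic
equation \eqref{eq:Abel} with $B=\sin t$, $C\equiv0$ and $|P_k|\le\varepsilon|B|^3$ that has at least $N$ positive
limit cycles.
\end{itemize}
\end{theo}

It is natural to ask whether $(H_1)$ can be dropped, at the price of a bound that depends on the
number of zeros of the coefficients. This fails at the very next step.

\begin{theo}\label{theo:four}
Let $k<1/4$ and $N\in\mathbb N$. There are smooth periodic functions $A,B$ such that $B$ has exactly four
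zeros in a period, $A'B-AB'-kB^3>0$, and $x'=Ax^3+Bx^2$ has at least $N$ positive limit cycles.
If $k\ge0$, one may also require that $A'B-AB'>0$ and that $A$ have exactly four zeros in a period.
\end{theo}

Consequently, among the periodic equations \eqref{eq:full} for which $L$ has no zeros, the maximum number of
limit cycles is three if $A$ has no zeros (attained by $x'=x^3-x+d$ for small $d\neq0$), is four if $A$ has
two zeros, and does not exist if $A$ has four zeros. We do not know whether
Theorem~\ref{theo:four} holds for $k\ge1/4$.

The function $u_x/u$, on which our proofs are based, already appears in \cite{BFG2,BFO}. The idea of reading
$u_{xx}$ as an area between two branches of a curve is taken from \cite{YHL}, where it is attributed
to \cite{YCL}. What we add is a pair of parametrizations in which those branches satisfy second-order
differential inequalities, and auxiliary functions that take the place of the monotonic families of
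\cite{BFG2,BFO} in the global count.

\section{Stability of Singular Closed Solutions}

Reversing time replaces the coefficients by $-A(-t)$, $-B(-t)$, $-C(-t)$. It changes the signs of $W$, of $B^3$
and of the jumps of $r$, and it inverts the return map. We may therefore assume $\sigma=1$ in this
section and the next.

Fix an initial time $\tau$. In these two sections, $u$ is the solution of \eqref{eq:Abel} with
$u(\tau)=x\ne0$, assumed to exist on $[\tau,\tau+T]$, and $\Pi(x)=u(\tau+T)$ is the return map. Return maps
for different values of $\tau$ are conjugate, near their fixed points, by increasing analytic
diffeomorphisms. Hence the multiplicity of a closed solution does not depend on $\tau$, and neither does
the sign of the first nonzero derivative of $\Pi(x)-x$. Put $\partial=x\,\partial/\partial x$ and
\[
\rho=\frac{\partial u}{u}>0,\qquad s=\int_\tau^tBu\,dt,\qquad
\varphi=\int_\tau^tBu\rho\,dt,\qquad \psi=\int_\tau^tBu\rho^2\,dt .
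\]
Thus $\rho(\tau)=1$, $d\varphi=\rho\,ds$ and $d\psi=\rho\,d\varphi$. A bar denotes the value at $t=\tau+T$.
In particular,
\begin{equation}\label{eq:logPi}
\partial\log(\Pi/x)=\bar\rho-1.
\end{equation}

\begin{lema}\label{lema:id}
One has
\begin{gather}
\log\rho+s=2\log(u/x)-2\int_\tau^tC, \label{eq:id1}\\
\partial s=\varphi,\qquad \partial\rho=\rho\,(2\rho-2-\varphi),\qquad
\partial\varphi=3\psi-2\varphi-\tfrac12\varphi^2. \label{eq:id2}
\end{gather}
Let $z=Au/B$ and $\kappa=W/B^3$. Between break points, either $s$ or $\varphi$ can be used as the independent
variable, and
\begin{align}
\frac{d\log\rho}{ds}&=2z+1, & \frac{d^2\log\rho}{ds^2}&=2\,(\kappa+z^2+z), \label{eq:ode1}\\
\frac{d\sqrt\rho}{d\varphi}&=\frac{z+1/2}{\sqrt\rho}, &
\frac{d^2\sqrt\rho}{d\varphi^2}&=\frac{\kappa-1/4}{\rho^{3/2}}. \label{eq:ode2}
\end{align}
\end{lema}

\begin{proof}
Applying $\partial$ to $(\log|u|)'=Au^2+Bu+C$ gives
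\begin{equation}\label{eq:rho}
(\log\rho)'=2Au^2+Bu,
\end{equation}
and \eqref{eq:id1} follows. Since $\partial u=u\rho$, we have $\partial s=\varphi$. Applying $\partial$ to
\eqref{eq:id1} then gives the formula for $\partial\rho$. Consequently
\[
\partial\varphi=\int_\tau^tBu\,(\rho^2+\partial\rho)\,dt=\int_\tau^t(3\rho-2-\varphi)\,d\varphi,
\]
which is the last formula in \eqref{eq:id2}.

Next, $z'=uW/B^2+Bu\,z(z+1)$, that is, $dz/ds=\kappa+z^2+z$. Together with \eqref{eq:rho}, this proves
\eqref{eq:ode1}. The formulas \eqref{eq:ode2} follow from $d\varphi=\rho\,ds$ and
$z^2+z-(z+1/2)^2=-1/4$.
\end{proof}

We need the following form of the maximum principle.

\begin{lema}\label{lema:comp}
Let $J$ be an open interval, and let $F\in\mathcal C^1(J\times\R)$ be non-decreasing in its first variable.
Let $f_\pm\colon[\alpha,\beta]\to J$ be continuous. Suppose that, outside a finite subset of $(\alpha,\beta)$,
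they are $\mathcal C^2$ in $(\alpha,\beta)$ and satisfy
\[
f_+''\ge F(f_+,f_+'),\qquad f_-''\le F(f_-,f_-').
\]
At the points of that subset, suppose that $f_\pm'$ have finite one-sided limits, that the jumps of $f_+'$ are
non-negative, and that those of $f_-'$ are non-positive. If $f_+\le f_-$ at $\alpha$ and at $\beta$, then
$f_+\le f_-$ on $[\alpha,\beta]$. If $f_+\equiv f_-$, then both differential inequalities are equalities.
\end{lema}

\begin{proof}
Suppose that $h=f_+-f_-$ is positive somewhere. Then it is positive on an open interval at whose ends it
vanishes. On that interval,
\[
h''\ge F(f_+,f_+')-F(f_+,f_-')=g\,h',
\]
where $g$ is locally bounded and piecewise continuous. The jumps of $h'$ are non-negative, so
$h'\exp(-\int g)$ is non-decreasing. This is impossible, because $h'$ has to take a positive value and later a
negative one. The last assertion is clear.
\end{proof}

Call $\tau\in[t_0,t_2]$ \emph{neutral} if $\tau\in\{t_0,t_1,t_2\}$, or if $\tau\in I_-$ and
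$r(\tau^-)\le0\le r(\tau^+)$. The solution in the next proposition need not be closed or positive, and this
is what makes the global count possible.

\begin{prop}\label{prop:key}
Assume $(H_1)$ and $(H_2)$, and suppose that $(H_3)$ holds along $u$ on $[\tau,\tau+T]$. Suppose also that one of
the following holds:
\[
\text{\rm(i) } \tau=t_0 \text{ and } \bar\rho\ge1;\qquad\qquad
\text{\rm(ii) } \tau \text{ is neutral and } \bar\rho=1.
\]
Then:
\begin{itemize}
\item[(a)] $\bar s=0$ implies $x\bar\varphi<0$;
\item[(b)] if \eqref{eq:Psi} holds, $\bar\varphi=0$ implies $x\bar\psi<0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The function $s$ is strictly monotonic on each of $I_+$, $I_-$ (taken modulo $T$), in opposite senses.
Since $\bar s=0$, the curve $t\mapsto(s,\log\rho)$ consists of the graphs of two functions $f_+$, $f_-$ over
one interval, which correspond to $I_+$ and $I_-$.

In case (i), the two functions agree at the end $s=s(t_1)$,
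and $f_+(0)=0\le\log\bar\rho=f_-(0)$ at the other end. In case (ii), the curve is closed, so they agree at
both ends. If $\tau\in I_-$, the graph of $f_-$ is formed by the final and the initial pieces of the curve.

By $(H_3)$, $\kappa\ge\Psi(z)$ on $I_+$ and $\kappa\le\Psi(z)$ on $I_-$. Hence \eqref{eq:ode1} gives the
differential inequalities of Lemma~\ref{lema:comp}, with
\[
F(f,f')=2\big(\Psi(z)+z^2+z\big),\qquad z=(f'-1)/2 .
\]
By $(H_2)$, the jumps of $\sgn(x)z=r|u|$ are non-negative as $t$ increases. When $\tau\in I_-$, this also holds
at the point where the two pieces meet, because there $r|u|$ passes from a non-positive value to a non-negative
one. As $\sgn(x)s$ increases on $I_+$ and decreases on $I_-$, the jumps of $f_\pm'$ have the required signs.

Therefore $f_+\le f_-$. The two functions are not identical, since the function in $(H_3)$ is not
identically zero. It follows that
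\[
\sgn(x)\,\bar\varphi=\sgn(x)\int_\tau^{\tau+T}\rho\,ds=\int\big(e^{f_+}-e^{f_-}\big)<0,
\]
where the last integral is over the common domain of $f_\pm$.

(b) Argue in the same way with the curve $t\mapsto(\varphi,\sqrt\rho)$. By \eqref{eq:ode2}, we now have
$J=(0,\infty)$ and
\[
F(f,f')=\frac{\Psi(z)-1/4}{f^3},\qquad z=ff'-\tfrac12 .
\]
Condition \eqref{eq:Psi} says that
\[
f^4\,\frac{\partial F}{\partial f}=\big(z+\tfrac12\big)\Psi'(z)-3\Psi(z)+\tfrac34\ge0 .
\]
So $f_+\le f_-$, $f_+\not\equiv f_-$, and $\sgn(x)\,\bar\psi=\int(f_+^2-f_-^2)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:local}]
Take $\tau=t_0$. At a positive singular closed solution, $\Pi=x$ and $\bar\rho=1$. By \eqref{eq:logPi} and
\eqref{eq:id2},
\begin{equation}\label{eq:jets}
\partial^2\log(\Pi/x)=-\bar\varphi,\qquad\text{and}\qquad
\partial^3\log(\Pi/x)=-3\bar\psi\quad\text{if }\bar\varphi=0 .
\end{equation}
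The first nonzero derivatives of $\log(\Pi/x)$ and of $\Pi-x$ have the same order and sign.

If $\int_0^TC=0$,
then $\bar s=0$ by \eqref{eq:id1}, and (a) follows from Proposition~\ref{prop:key}(a). If
$u_{xx}(T,\tilde x)=0$, then $\bar\varphi=0$, and (b) follows from Proposition~\ref{prop:key}(b).
\end{proof}

\section{Number of Closed Solutions}

Throughout this section $\Psi\equiv k$. Then $(H_3)$ holds along every solution, and \eqref{eq:Psi} reads
$k\le1/4$. The return map is analytic on an open interval containing $0$. We apply the following
observation to three different functions.

\begin{lema}\label{lema:count}
Let $G$ be analytic on an open interval, and suppose that $G''>0$ at every critical point at which $G\ge0$.
Then $G$ has at most two zeros, counted with multiplicity.
\end{lema}

\begin{proof}
The zeros are at most double, and $G$ is positive on both sides of a double zero. Since $G$ has no
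non-negative local maximum, it is negative between any two zeros. This excludes three distinct zeros, and
also a double zero together with another zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:global}(a) and (b)]
Take $\tau=t_0$ and $x>0$. Note that $\partial^2G=x^2G''$ at a critical point of a function $G$.

(a) Let $G=x^{-2}-\Pi^{-2}$. By \eqref{eq:id1}, $\bar\rho=(\Pi/x)^2e^{-\bar s}$, and so
\[
\partial G=-2x^{-2}+2\bar\rho\,\Pi^{-2}=2x^{-2}\big(e^{-\bar s}-1\big).
\]
At a critical point with $G\ge0$ we have $\bar s=0$ and $\bar\rho=(\Pi/x)^2\ge1$.
Proposition~\ref{prop:key}(a) gives $\partial^2G=-2x^{-2}\bar\varphi>0$, and Lemma~\ref{lema:count} applies.

(b) Let $G=(\bar\rho-1)/\Pi^2$. By \eqref{eq:id2}, $\partial G=-\bar\rho\,\bar\varphi/\Pi^2$. At a critical point
with $G\ge0$ we have $\bar\varphi=0$ and $\bar\rho\ge1$. Proposition~\ref{prop:key}(b) gives
$\partial^2G=-3\bar\rho\,\bar\psi/\Pi^2>0$. Hence $\bar\rho-1$ has at most two zeros. By \eqref{eq:logPi} and
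Rolle's theorem, $\log(\Pi/x)$ has at most three, counted with multiplicity.
\end{proof}

To treat both signs of $x$ at once, we need the expansion at the origin. Put
\[
\gamma=\int_\tau^tC,\qquad a=\int_\tau^tAe^{2\gamma},\qquad b=\int_\tau^tBe^{\gamma},\qquad V=\int_\tau^tb\,da .
\]
Comparing powers of $x$ in \eqref{eq:Abel} gives
\begin{equation}\label{eq:series}
e^{-\gamma}u=x+bx^2+(a+b^2)x^3+(b^3+2ab+V)x^4+O(x^5).
\end{equation}
Moreover, between break points,
\begin{equation}\label{eq:ab}
\frac{da}{db}=re^{\gamma},\qquad \frac{d^2a}{db^2}=\kappa .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:global}(c)]
We first choose $\tau$. By \eqref{eq:ab}, $(re^\gamma-kb)'=e^\gamma P_k/B^2\ge0$. With $(H_2)$, this shows that
$re^\gamma-kb$ is non-decreasing on $I_-$. So the limits $r(t_1^+)\in[-\infty,\infty)$ and
$r(t_2^-)\in(-\infty,\infty]$ exist. Let
\[
\tau=\inf\{t\in I_-:r(t^+)\ge0\},
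\]
with $\tau=t_2$ if the set is empty. Then $r(\tau^-)$ is finite and non-positive if $\tau>t_1$, and $r(\tau^+)$ is
finite and non-negative if $\tau<t_2$. In particular, $\tau$ is neutral.

The function $Q=x/\Pi$ is positive and analytic on the whole domain of $\Pi$, and $\Pi-x=\Pi\,(1-Q)$. By
Rolle's theorem, it suffices to show that $G=-Q'$ satisfies the hypothesis of Lemma~\ref{lema:count}. Let
$x_0$ be a critical point of $G$ with $c:=G(x_0)\ge0$.

\medskip
{\em Step 1. We may assume $c=0$.}
If $c>0$, append to $[\tau,\tau+T]$ an interval of length $c$ on which $(A,B,C)=(0,-1,0)$, and extend with
period $T+c$. On the new interval $P_k=k\ge0$ and $r=0$. By the choice of $\tau$, the new equation satisfies
$(H_1)$, $(H_2)$, $P_k\ge0$ and $P_k\not\equiv0$, and $\tau$ is neutral for it.

Its return map is $\Pi/(1+c\Pi)$.
This map is defined at $x_0$, because $1+c\Pi=1-xQ'/Q=x\Pi'/\Pi>0$ there (the value being $1$ if $x_0=0$).
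Thus $Q$ is replaced by $Q+cx$, and $G$ by $G-c$.

\medskip
{\em Step 2. The case $x_0\ne0$.}
For $x\ne0$, \eqref{eq:logPi} and \eqref{eq:id2} give
\[
G=\frac{\bar\rho-1}{\Pi},\qquad \partial G=\frac{\bar\rho\,(\bar\rho-1-\bar\varphi)}{\Pi}.
\]
So $\bar\rho=1$ and $\bar\varphi=0$ at $x_0$, and there $\partial^2G=-3\bar\psi/\Pi$. This is positive by
Proposition~\ref{prop:key}(b), case (ii).

\medskip
{\em Step 3. The case $x_0=0$.}
By \eqref{eq:series}, $e^{\bar\gamma}Q=1-\bar bx-\bar ax^2+O(x^3)$. Hence $\bar a=\bar b=0$, and then
$G''(0)=6e^{-\bar\gamma}\bar V$. The curve $t\mapsto(b,a)$ is closed, and it consists of the graphs of two
functions $f_\pm$ of $b$. By \eqref{eq:ab}, $f_+''\ge k\ge f_-''$, and the jumps of $f_\pm'$ have the same signs
as in the proof of Proposition~\ref{prop:key}. Lemma~\ref{lema:comp} with $F\equiv k$ gives
\[
\bar V=-\oint a\,db=\int(f_--f_+)>0 .
\]

This proves the bound of four. If $\int_0^TC=0$, then $x=0$ has multiplicity at least two, which gives the
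last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:complete}]
We may assume that there is a closed solution $x_0(t)$. The change $x\to x_0(t)+x$ takes \eqref{eq:full} to
an equation of the form \eqref{eq:Abel}, with the same $A$ and with
\[
\hat B=B+3Ax_0,\qquad \hat C=C+2Bx_0+3Ax_0^2 .
\]
Its function $P_{2/9}$ equals
\[
A'B-AB'+ABC-\tfrac29B^3+3A^2\big(Ax_0^3+Bx_0^2+Cx_0-x_0'\big)=L .
\]
At a zero of $\hat B$ we have $-A\hat B'=L\ne0$. So the zeros of $\hat B$ are simple, and $A$ has opposite signs
at consecutive ones. Hence $\hat B$ has either two zeros in a period or none.

In the first case, $(H_1)$ and
$(H_2)$ hold, and we apply Theorem~\ref{theo:global}(c) with $k=2/9$. In the second case, there are at most three
closed solutions by the theorem of Gasull and Llibre quoted in the Introduction.
\end{proof}

\section{Examples of Application}

\subsection{Quadratic coefficients and a linear term}
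The main example of \cite{BFO} is $A=t(t-t_A)$, $B=(t-t_B)(t-1)$ on $[0,1]$, and its difficult case is
$0<t_B<t_A<1$. In that case $(H_1)$ and $(H_2)$ hold with the intervals $(0,t_B)$ and $(t_B,1)$, and
$A'B-AB'<0$ by \cite[Lemma~4.1]{BFO}.

Theorem~\ref{theo:global}(c) with $k=0$ gives at once the bound of two
obtained there, now for the positive and the negative solutions together. It also shows that, after adding any
linear term with $ABC<AB'-A'B$, there are at most three nonzero closed solutions.

\subsection{A cubic coefficient}
Consider
\[
x'=(a_0+a_1t+a_2t^2+a_3t^3)\,x^3+t\,x^2,\qquad t\in[\alpha,\beta],\quad\alpha<0<\beta .
\]
For $k=2a_3$ we find $P_k=a_2t^2-a_0$. Therefore, if $a_0a_2\le0$ and $(a_0,a_2)\ne(0,0)$, there are at most two
positive closed solutions, whatever the values of $a_1$, $a_3$, $\alpha$ and $\beta$.

When $|a_3|$ is large,
$A'B-AB'$ changes sign and some combination $A-\lambda B$ has three simple zeros. So the hypotheses of \cite{YHL,HTZ}
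do not hold.

\subsection{A complete equation}
For
\[
x'=(\sin t)\,x^3+\mu(\cos t)\,x^2+C(t)x+D(t),
\]
with $\mu\neq0$ and $C,D$ of class $\mathcal C^1$ and $2\pi$-periodic, one has
\[
L=\mu\big(1+C\sin t\cos t-\tfrac29\mu^2\cos^3t\big)-3D\sin^2t .
\]
By Theorem~\ref{theo:complete}, there are at most four closed solutions whenever $|C|/2+2\mu^2/9<1$ and
$\mu D\le0$. No restriction on the size of $D$ or on the number of zeros of $C$ is needed.

\section{Limitations of the Criterion}

\subsection{Sharpness of the bounds and of the inequalities}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
(a) Take $0<\mu\le1$ with $|k|\mu^2<1$, and consider
\[
x'=(a_0+\sin t)\,x^3+(b_0+\mu\cos t)\,x^2+c\,x+d .
\]
For small $a_0,b_0,c,d$, the functions $P_k$ and $L$ are positive, and $A$ and $B$ have two zeros in a period.
When these four parameters vanish, \eqref{eq:series} gives $u(2\pi,x)-x=\pi\mu x^4+O(x^5)$.

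Choose successively
$a_0<0$, $b_0>0$, $c<0$ and $d>0$, each much smaller in modulus than the preceding one. Each choice reverses the
sign of $u(2\pi,x)-x$ near $x=0^+$ and preserves the earlier changes of sign. We obtain two positive closed
solutions with $c=d=0$, three with $d=0$, and four at the last step.

\medskip
(b) Write $k=1/4+\omega^2$ with $\omega>0$. We look for positive smooth functions $R_\pm$ of $\xi\in[-1,1]$ such that
\begin{equation}\label{eq:R}
R_+^3R_+''\ge1=R_-^3R_-'',\qquad R_+(\pm1)=R_-(\pm1),\qquad \int_{-1}^1R_+^2=\int_{-1}^1R_-^2,
\end{equation}
with the inequality strict somewhere. Let $R_-=(1/6+6\xi^2)^{1/2}$, whose square has mean value $13/6$, and put
\[
R_0=(6+\xi^2/6)^{1/2},\qquad R_1=1+\xi^2/2+\big(\sqrt{37/6}-3/2\big)\xi^{2n}.
\]
Both functions have the same boundary values as $R_-$. Also $R_0''=R_0^{-3}$, and $R_1''\ge1\ge R_1^{-3}$, strictly for
$\xi\ne0$. Since $R^{-3}$ is convex in $R$, every convex combination of $R_0$ and $R_1$ satisfies $R''\ge R^{-3}$.

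The mean value of $R_0^2$ exceeds $6$, while that of $R_1^2$ tends to $83/60<13/6$ as $n\to\infty$. So, for large $n$,
some strict convex combination $R_+$ satisfies \eqref{eq:R}.

Let $T=4$. Put $\xi(t)=t-1$ and $R(t)=R_+(\xi(t))$ on $[0,2]$, and $\xi(t)=3-t$ and $R(t)=R_-(\xi(t))$ on $[2,4]$.
Define the coefficients by
\[
B=\frac{\xi'}{\omega R^2},\qquad 2A+B=\frac{2R'}{R},\qquad C=-A-B .
\]
Then $(H_1)$ and $(H_2)$ hold, and $u\equiv1$ is a closed solution. Along it, with $\tau=0$, \eqref{eq:rho} gives
$\rho=R^2/R(0)^2$, and so $\varphi=(\xi+1)/(\omega R(0)^2)$. By \eqref{eq:ode2},
$\kappa=1/4+\omega^2R_\pm^3R_\pm''$. Hence $P_k=B^3(\kappa-k)$ is non-negative and not identically zero.

Finally, $\bar\rho=1$
and $\bar\varphi=\bar\psi=0$ by \eqref{eq:R}. By \eqref{eq:jets}, the multiplicity is at least four.

\medskip
(c) We perturb a centre, as in \cite{LN}. Let $B=\sin t$, $b=1-\cos t$ and $A=kbB+\eta f$, where $f$ is smooth and
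$2\pi$-periodic, with support (modulo $2\pi$) in $(0,\pi)$. Then $P_k=\eta(f'B-fB')$, so $|P_k|\le\varepsilon|B|^3$ for small $\eta$.

For $\eta=0$, the small solutions are closed, and are given by $u=x\,g(bx)$, where $g(\xi)$ solves
\[
g'=g^2+k\xi g^3,\qquad g(0)=1 .
\]
Since $(\log(u^3/u_x))'=Bu$, we have $u^3/u_x=x^3H(bx)$, where $H'=gH$ and $H(0)=1$. Therefore
\[
u(2\pi,x)-x=\eta\,x^3M_f(x)+O(\eta^2),\qquad M_f(x)=\int_0^\pi f(t)\,H(b(t)x)\,dt .
\]
The function $H$ is not a polynomial. For $k=0$ it is $1/(1-\xi)$. For $k\neq0$, if it were a polynomial, it would be non-constant,
and $g=H'/H$ would have a simple pole at a nonzero point, which the equation for $g$ forbids.

Any finite number of the
moments $\int_0^\pi fb^n$ can be prescribed. So the $M_f$ form an infinite-dimensional space of analytic functions on a
fixed interval $(0,x_0)$. Hence there are $N+1$ points of that interval at which the values of $M_f$ can be prescribed.
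Choosing them of alternating signs and $\eta\ne0$ small, we obtain $N$ positive limit cycles.
\end{proof}

\subsection{Coefficients with four zeros}

The proof of Theorem~\ref{theo:four} uses the classical device of reversing the stability of a polycycle repeatedly.
The point is to find a polycycle whose exponent can be placed on either side of $1$ while $P_k$ remains
positive.

We take $C\equiv0$ and use the variable $y=1/x$, in which the equation is
\[
y'=-B-A/y,\qquad y>0 .
\]
The following first integrals are checked by differentiation. Here $\alpha<1/2$, $\beta=1-\alpha$ and $\mu>0$.
\begin{align}
&B=1,\quad A=\alpha\beta t: && (y+\beta t)^{\beta}\,(y+\alpha t)^{-\alpha}, \label{eq:I1}\\
&B=-1,\quad A=-\mu(1+\mu)t: && \big(y-(1+\mu)t\big)^{1+\mu}\,(y+\mu t)^{\mu}. \label{eq:I2}
\end{align}
The lines $y=-\beta t$ in the first case, and $y=(1+\mu)t$ and $y=-\mu t$ in the second, are invariant.
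We write $p\asymp q$ if $p/q$ stays between two positive constants.

\begin{proof}[Proof of Theorem~\ref{theo:four}]
Choose $\alpha<1/2$ and $\mu_0>0$ such that, with $c_0=\mu_0(1+\mu_0)$,
\begin{equation}\label{eq:param}
\alpha\beta>k,\qquad c_0>-k,\qquad
1<\lambda_0:=\frac{\beta}{\beta-\alpha}\cdot\frac{1+2\mu_0}{1+\mu_0}<1+\frac1{\mu_0}.
\end{equation}
If $k\ge0$, take any $\alpha\in(0,1/2)$ with $\alpha\beta>k$, and then $\mu_0$ small. If $k<0$, write $k=-m(1+m)$ with
$m>0$. For $\alpha=-m$ and $\mu_0=m$ we have $\alpha\beta=k$, $c_0=-k$ and $\lambda_0=1$, and it suffices to increase $\alpha$ and
$\mu_0$ slightly.

\medskip
{\em Step 1. The polycycle.}
One period consists of the following four blocks, in this order. Each block has its own time variable.
\[
\begin{array}{llll}
\text{I.} & B=-1, & A=a(t), & t\in[-1,1];\\[2pt]
\text{II.} & B=1, & A=\alpha\beta t, & t\in[-\ell_1,0];\\[2pt]
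\text{III.} & B=-1, & A=-c_0t, & t\in[0,\ell_2];\\[2pt]
\text{IV.} & B=1, & A=t, & t\in[0,1].
\end{array}
\]
The function $a$ is continuous and piecewise linear, its slopes are smaller than $-c_0$, and $a(t)=-\mu(1+\mu)t$ near
$0$ for some $\mu>\mu_0$. By \eqref{eq:param}, $P_k$ has a positive lower bound on each block. If $k\ge0$, so does $W$.

In block I, consider the two solutions that equal $-\mu t$ for small $t<0$ and $(1+\mu)t$ for small $t>0$. Since
$t\,a(t)<0$ for $t\neq0$, they extend as positive solutions up to $t=-1$ and $t=1$ respectively. Call their values there $y_s$ and $y_u$.

Set $\ell_1=y_u/\beta$. The solution of block IV that ends at $y_s$ is positive on $[0,1]$. Choose $\ell_2$ so that it
starts at $(1+\mu_0)\ell_2$. With these choices, the two solutions of block I, the invariant lines $y=-\beta t$ of block II and
$y=(1+\mu_0)t$ of block III, and this solution of block IV join up into a closed contour.

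A solution starting at $y_s+h$, $h>0$, stays above the contour. We follow its vertical distance to the contour as $h\to0$.
\begin{itemize}
\item By \eqref{eq:I2}, the distance at the end of block I is $h_1\asymp h^{\mu/(1+\mu)}$.
\item By \eqref{eq:I1}, at the end of block II it is $h_2\asymp h_1^{\beta/(\beta-\alpha)}$.
\item By \eqref{eq:I2}, at the end of block III it is $h_3\asymp h_2^{(1+2\mu_0)/(1+\mu_0)}$.
\item Block IV acts as a local diffeomorphism.
\end{itemize}
So the return map $\Theta$ is defined on $(y_s,\infty)$, and
\begin{equation}\label{eq:dulac}
\Theta(y_s+h)-y_s\asymp h^{\lambda(\mu)},\qquad \lambda(\mu)=\frac{\lambda_0\,\mu}{1+\mu}.
\end{equation}
By \eqref{eq:param}, there are $\mu_1,\mu_2>\mu_0$ with $\lambda(\mu_1)<1<\lambda(\mu_2)$. For $y$ slightly greater than $y_s$,
the difference $\Theta(y)-y$ is positive if $\mu=\mu_1$ and negative if $\mu=\mu_2$.

\medskip
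{\em Step 2. Induction.}
Suppose that $\mu\in\{\mu_1,\mu_2\}$, and that $\Theta(y)-y$ has alternating signs at points $y_1>\dots>y_j>y_s$, the last
sign being the one it has near $y_s$. For $j=1$ this holds with $a(t)=-\mu_1(1+\mu_1)t$. Let $\mu'$ be the other element of
$\{\mu_1,\mu_2\}$, and put $c=\mu(1+\mu)$.

Take $\varepsilon$ so small that $a(t)=-ct$ on $[-\varepsilon,\varepsilon]$. On that interval,
replace $a$ by the continuous function that equals $-\mu'(1+\mu')t$ for $|t|\le\delta$, is affine for $\delta\le|t|\le\varepsilon$,
and has the old values at $\pm\varepsilon$. If $\delta/\varepsilon$ is small, its slopes are smaller than $-c_0$.

We claim that $y_s$ and $y_u$ change by at most $(2+c)\varepsilon$. Indeed, for both the old and the new equation,
$|y'|\le1+c$ whenever $|t|\le\varepsilon\le y$. So the solutions that define $y_s$ and $y_u$ take values in $(0,(2+c)\varepsilon]$ at
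$t=\pm\varepsilon$. For $|t|\ge\varepsilon$ the two equations coincide. There, the distance between two solutions does not increase with
$|t|$, because the derivative of $1-a/y$ with respect to $y$ has the sign of $-t$. This proves the claim.

Now readjust $\ell_1$ and $\ell_2$ as in Step 1. They change by $O(\varepsilon)$. The old solutions through $y_1,\dots,y_j$ are
bounded away from $y=0$. Hence, for small $\varepsilon$, the signs of $\Theta(y)-y$ at those points are unchanged. By
\eqref{eq:dulac} with $\mu'$ in place of $\mu$, the opposite of the last sign is taken at some $y_{j+1}<y_j$ close to the new
$y_s$. After $N$ steps, we have alternating signs at $N+1$ points.

\medskip
{\em Step 3. Smoothing.}
At each of the four junctions between blocks, insert a time interval of length $\eta$ on which
\[
(B,A)=\varrho(t/\eta)\,\big(\cos\theta(t/\eta),\ \sin\theta(t/\eta)\big).
\]
Here $\varrho>0$ and $\theta$ are affine functions, independent of $\eta$, chosen so that the coefficients become continuous and
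$\theta$ increases by less than $2\pi$. On each of these intervals, $B$ has exactly one zero, which is simple, and
$W=\varrho^2\theta'/\eta$. So, for small $\eta$, both $W$ and $P_k$ are positive there, and the $N+1$ signs persist.

Finally, convolve $A$ and $B$ with a narrow mollifier. As $A,B$ are Lipschitz, the new functions $W$ and $P_k$ differ from the
convolutions of the old ones by a uniformly small amount. So $P_k>0$, and also $W>0$ if $k\ge0$. The function $B$ still has exactly four
zeros, and the $N+1$ signs persist.

The return map is analytic and is not the identity, so there are at least $N$ positive limit
cycles. When $W>0$, the zeros of $A$ and $B$ alternate, and hence $A$ has exactly four zeros as well.
\end{proof}

\end{document}
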